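\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of voter model stability\\ under conservative noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amir, Angel, Baldasso, and de la Riva proved that the consensus opinion of the voter model is stable when the edge selections are reordered, for a short time, by an interchange process or by independent Brownian motions. We give one short, elementary proof of both theorems, with a smaller constant in the first and an explicit constant in the second. We sort the edge selections into their new order and control the expected Hamming distance between the resulting configurations. The noise enters only through the number of selections that a given selection overtakes.
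\end{abstract}

\section{Introduction}

A Boolean function is noise stable if a slight random perturbation of its input is unlikely to change its value. The study of this property goes back to Benjamini, Kalai, and Schramm \cite{BKS}, whose noise resamples the coordinates independently. Broman, Garban, and Steif \cite{BGS} treated a conservative noise, which permutes the coordinates instead.

For the voter model, Amir, Angel, Baldasso, and Peretz \cite{AABP} showed that the consensus opinion is sensitive to resampling the dynamics. Amir, Angel, Baldasso, and de la Riva \cite{AABR} then proved stability bounds for two noises that change only the order of the updates. The purpose of this note is to give a simpler proof of their two main theorems.

Let $G=(V,E)$ be a connected graph with $n\geq2$ vertices and maximum degree $\Delta$. Let $\omega=(\omega(k))_{k\geq1}$ be a sequence of independent, uniformly chosen directed edges. The voter model $(\eta_k)_{k\geq0}$ starts from $\eta_0\in\{0,1\}^V$, and if $\omega(k)=(x,y)$, then $y$ adopts the opinion of $x$ at step $k$. Almost surely all vertices end up with the same opinion, denoted by $f(\eta_0,\omega)$. Throughout, $\eta_0$ is arbitrary. It may be random, provided it is independent of the dynamics and the noise.

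The first noise exchanges each pair of neighboring entries of $\omega$ at rate one. Write $\omega_t$ for the sequence obtained at time $t$.

\begin{theorem}\label{t:exclusion}
For every $t>0$,
\[
\P\big(f(\eta_0,\omega)\neq f(\eta_0,\omega_t)\big)\leq 2t\,\frac{n\Delta}{|E|}.
\]
\end{theorem}

The second noise acts on the continuous-time model, in which each directed edge is selected at the points of an independent rate-one Poisson process on $[0,\infty)$. Denote this family of points by $\theta$. To obtain $\theta_s$, move each point for time $s$ along an independent Brownian motion reflected at the origin.

\begin{theorem}\label{t:brownian}
For every $s>0$,
\[
\P\big(f(\eta_0,\theta)\neq f(\eta_0,\theta_s)\big)\leq 8\sqrt{2/\pi}\; n\Delta\sqrt{s}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{t:exclusion} is \cite[Theorem 1.1]{AABR} with the constant $3$ replaced by $2$. Theorem \ref{t:brownian} contains \cite[Theorem 1.9]{AABR}, which assumes $|E|\sqrt{s}\leq c$ and has an unspecified constant depending on $c$. The orders of magnitude are those of \cite{AABR}.
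\end{remark}

\noindent\textbf{Proof overview.}
We measure the effect of a perturbation by the expected Hamming distance that it creates. Later updates preserve this quantity, so the cost of exchanging two consecutive selections can be read off immediately after they occur (Lemma \ref{l:swap}). Insertion sort then bounds the cost of an arbitrary reordering (Lemma \ref{l:sort}). For each noise, it remains only to bound how many selections a given one overtakes.

Three ingredients are shared with \cite{AABR}: disjoint edges commute, the expected number of opinion changes is at most $n^2/4$, and a long move is a succession of adjacent exchanges. All three are justified below. We do not need the duality with coalescing walks, the classification of pivotal patterns, the optional stopping argument, or the process counting pivotal flips that are used there. In the Brownian case, the single expectation computed in Section \ref{s:brownian} replaces the truncation, the Margulis--Russo interpolation, the coalescence time bound of Oliveira \cite{Oliveira}, and the Gaussian and Gamma tail estimates of \cite[Section 4]{AABR}.

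The remaining tools are classical. See \cite[Section 14.3]{AF} for the voter model on finite graphs, \cite{Griffeath} for its linearity modulo $2$, and \cite[Sections 5.1.1 and 5.2.1]{Knuth} for inversions and insertion sort. Adding up expected distances along a chain of elementary changes is in the spirit of path coupling \cite{BD}. No result from these references is assumed.

\section{Preliminaries}

By conditioning on $\eta_0$, we may and do assume that it is deterministic.

\bigskip

\noindent\textbf{The voter model.}
For $\xi\in\{0,1\}^V$ and a directed edge $a=(x,y)$, let $\xi a$ be the configuration $\xi$ with its value at $y$ replaced by $\xi(x)$. Words in the directed edges act from left to right, so that $\eta_k=\eta_0\,\omega(1)\cdots\omega(k)$. Write $|\xi|$ for the number of ones in $\xi$. The Hamming distance is $d(\xi,\xi')=|\xi\oplus\xi'|$, where $\oplus$ is addition modulo $2$.

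The increment $|\xi a|-|\xi|=\xi(x)-\xi(y)$ changes sign when $a$ is reversed, so it has mean zero when $a$ is uniform. We use this twice. First, since $\xi a\oplus\xi'a=(\xi\oplus\xi')a$, any two fixed configurations satisfy
\begin{equation}\label{e:distance}
\E\big[d(\xi a,\xi'a)\big]=d(\xi,\xi').
\end{equation}
Second, $|\eta_k|$ is a martingale with values in $[0,n]$. Its $i$-th increment has second moment $q_i:=\P(\eta_i\neq\eta_{i-1})$, and the increments are orthogonal. Hence
\begin{equation}\label{e:changes}
\sum_{i\geq1}q_i=\lim_{k\to\infty}\Var|\eta_k|\leq\frac{n^2}{4}.
\end{equation}
This also shows that consensus is reached almost surely, since connectivity gives $\P(\eta_{i-1}\text{ is not constant})\leq|E|\,q_i\to0$.

\bigskip

\noindent\textbf{Reorderings.}
Given a permutation $\sigma$ of $\N=\{1,2,\dots\}$, let $\omega^\sigma$ be the sequence that has $\omega(k)$ in position $\sigma(k)$. The number of entries overtaken by the $k$-th one is
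\[
r_k=\#\{i<k:\sigma(i)>\sigma(k)\}.
\]

\subsection{The interchange process}

Place label $k$ at site $k\in\N$, and give each bond $\{m,m+1\}$ an independent rate-one Poisson clock.\footnote{This is the rate stated in the text of \cite{AABR}. The generator displayed there has rate $1/2$, which amounts to replacing $t$ by $t/2$ and only improves the bound.} When a clock rings, the labels at the ends of its bond trade places. Almost surely infinitely many clocks are silent up to time $t$, and they cut $\N$ into finite intervals. The positions $\sigma(k)$ of the labels $k$ at time $t$ therefore form a well-defined permutation. It is independent of $\omega$, and $\omega_t=\omega^\sigma$.

\section{Exclusion stability for the voter model}

Theorem \ref{t:exclusion} follows from two lemmas. The first treats a single exchange.

\begin{lemma}\label{l:swap}
Let $w$ be a word of $N$ independent uniform directed edges, and let $w'$ be the same word with letters $i$ and $i+1$ exchanged, where $1\leq i<N$. Then
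\[
\E\big[d(\eta_0w,\eta_0w')\big]\leq\frac{8\Delta}{|E|}\,q_i.
\]
\end{lemma}

\begin{proof}
Write $w=uabv$ and $w'=ubav$, where $u$ has length $i-1$, and put $\xi=\eta_0u$. By \eqref{e:distance}, applied to each letter of $v$, the expectation equals $\E[d(\xi ab,\xi ba)]$.

This distance is at most $2$, because only the heads of $a$ and $b$ are updated. It is zero if $a$ and $b$ have no common vertex, since the updates then commute. It is also zero if $\xi a=\xi b=\xi$. By the symmetry between $a$ and $b$,
\[
\E\big[d(\xi ab,\xi ba)\big]\leq 4\,\P\big(\xi a\neq\xi\text{ and $b$ shares a vertex with $a$}\big)\leq 4q_i\cdot\frac{2\Delta}{|E|}.
\]
The last step holds because $b$ is independent of $(\xi,a)$ and at most $2\Delta$ of the $|E|$ undirected edges meet $a$.
\end{proof}

The second lemma applies to any noise that reorders the selections independently of their values.

\begin{lemma}\label{l:sort}
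Let $\sigma$ be a random permutation of $\N$, independent of $\omega$. If every $r_k$ is stochastically dominated by the same random variable $R$, then
\[
\P\big(f(\eta_0,\omega)\neq f(\eta_0,\omega^\sigma)\big)\leq 2\,\E[R]\,\frac{n\Delta}{|E|}.
\]
\end{lemma}

\begin{proof}
Condition on $\sigma$. Let $w_N=\omega(1)\cdots\omega(N)$, and let $w_N^\sigma$ list the same $N$ entries in the order in which they occur in $\omega^\sigma$. To turn $w_N$ into $w_N^\sigma$, move the $k$-th letter $r_k$ places to the left, for $k=1,\dots,N$ in turn. After the $k$-th move the word is $w_k^\sigma\,\omega(k+1)\cdots\omega(N)$, and this move consists of exchanging positions $k-j$ and $k-j+1$ for $j=1,\dots,r_k$. Each intermediate word is a fixed rearrangement of $w_N$, so its letters are independent and uniform. Lemma \ref{l:swap} and the triangle inequality give
\begin{equation}\label{e:sort}
\E\big[d(\eta_0w_N,\eta_0w_N^\sigma)\,\big|\,\sigma\big]\leq\frac{8\Delta}{|E|}\sum_{k\geq1}\sum_{j=1}^{r_k}q_{k-j}.
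\end{equation}
Now average over $\sigma$, substitute $i=k-j$, and use \eqref{e:changes}:
\begin{equation}\label{e:average}
\E\big[d(\eta_0w_N,\eta_0w_N^\sigma)\big]\leq\frac{8\Delta}{|E|}\sum_{i\geq1}q_i\sum_{j\geq1}\P(r_{i+j}\geq j)\leq\frac{2n^2\Delta}{|E|}\,\E[R].
\end{equation}

The sequences $\omega$ and $\omega^\sigma$ have the same law, so almost surely each has a finite prefix that leads to consensus. Every prefix of $\omega^\sigma$ is a prefix of $w_N^\sigma$ once $N$ is large. Thus, for all large $N$, the distance in \eqref{e:average} is $n$ if the two consensus opinions differ and $0$ otherwise. The lemma follows by bounded convergence, after dividing by $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exclusion}]
In the interchange process, label $k$ can pass a smaller label only by jumping to the left, and each jump passes one label. Its left jumps occur at rate one, except at site $1$, where they are suppressed. Hence $r_k$ is stochastically dominated by a Poisson variable of mean $t$, and Lemma \ref{l:sort} gives the result.
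\end{proof}

\section{Brownian case}\label{s:brownian}

List the points of $\theta$ as $(\omega(k),T_k)_{k\geq1}$, with $T_1<T_2<\cdots$. The times form a Poisson process of rate $2|E|$, independent of the i.i.d.\ uniform sequence $\omega$. Let $Z_0,Z_1,\dots$ be i.i.d.\ centered Gaussian variables of variance $s$, independent of $\theta$. The noise moves $T_k$ to $|T_k+Z_k|$.

Almost surely the new times are distinct. They tend to infinity, since $T_k/k\to1/(2|E|)$ and $Z_k/k\to0$. Their ranks $\sigma(k)$ therefore form a permutation of $\N$, independent of $\omega$. The consensus depends only on the order of the selections, so $f(\eta_0,\theta)=f(\eta_0,\omega)$ and $f(\eta_0,\theta_s)=f(\eta_0,\omega^\sigma)$.

\begin{proof}[Proof of Theorem \ref{t:brownian}]
The $k$-th point moves by at most $|Z_k|$, so
\[
r_k\leq\#\big\{1\leq j<k:\ T_k-T_{k-j}\leq|Z_k|+|Z_{k-j}|\big\}.
\]
The gaps between the times are i.i.d., so $(T_k-T_{k-j})_{1\leq j<k}$ has the law of $(T_j)_{1\leq j<k}$. The displacements are i.i.d.\ and independent of the times. Every $r_k$ is therefore stochastically dominated by
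\[
R=\#\big\{j\geq1:\ T_j\leq|Z_0|+|Z_j|\big\}.
\]
Since $\sum_{j\geq1}\P(T_j\leq x)=2|E|x$ for $x\geq0$,
\[
\E[R]=\sum_{j\geq1}\P\big(T_j\leq|Z_0|+|Z_1|\big)=2|E|\;\E\big[|Z_0|+|Z_1|\big]=4|E|\sqrt{2s/\pi}.
\]
Substituting this into Lemma \ref{l:sort} proves the theorem.
\end{proof}

\end{document}
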